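\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\h}{\widehat}
\newcommand{\cls}{\overline{[\gamma]}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\slack}{slack}

\begin{document}

\title[Shortest paths in arbitrary sets]{Shortest paths in arbitrary subsets of surfaces without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any subset of the plane, or of a complete Riemannian surface without conjugate points. We show that every path in $X$, rectifiable or not, can be tightened to a unique efficient path by a homotopy which stays in $X$ until its last moment. This was known for plane domains and for plane continua. No other complete manifold of dimension at least two has this property, even for open sets. The efficient path minimizes every lower semicontinuous functional which is not increased by straightening subpaths. In the plane, and in any simply connected complete surface of nonpositive curvature, we also prove stability estimates with absolute constants.
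\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hoehn, Oversteegen and Tymchatyn \cite{HOT}, extending work of Bourgin and Renz \cite{BR} on Jordan domains, proved that a path in a connected open subset of the plane can be deformed to a unique \emph{efficient} path, that is, one which admits no straight shortcut. Kent \cite{Kent} proved a counterpart for plane continua: each homotopy class contains a unique path of least total oscillation, in the sense of Cannon, Conner and Zastrow \cite{CCZ}, and this path varies continuously with its endpoints. Neither theorem requires a path of finite length. For rectifiable paths, uniqueness can also be derived from curvature bounds. Following Bishop \cite{Bishop} and Ricks \cite{Ricks}, Lytchak and Stadler \cite{LS} showed that a closed, rectifiably connected subset of a two-dimensional CAT(0) space is intrinsically CAT(0) if its first homology vanishes.

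In each of these results the set is open or closed, and the ambient space is flat or nonpositively curved. Theorem~\ref{thm:main1} removes every hypothesis on the set, and determines exactly which Riemannian manifolds can take the place of the plane. It is new already in the plane, where it applies for instance to the complement of any countable set. Such a set cannot be traded for its interior or its closure, since this can destroy the path or change its homotopy class. Theorems~\ref{thm:main2} and~\ref{thm:main3} describe what the efficient path minimizes and how stable it is.

Let $M$ be a complete connected Riemannian manifold without boundary, let $X \subset M$, and let $p,q \in M$. Adapting the terminology of \cite{HOT}, we call a path $\gamma:[0,1] \to M$ from $p$ to $q$ a \emph{path in $X$ (e.p.e.)}, for ``except possibly at endpoints'', if $\gamma((0,1)) \subset X$. For such a path, $\cls$ is the set of final paths $h_1$ of homotopies $h:[0,1]^2 \to M$ in which $h_0 = \gamma$ and every $h_t = h(\cdot,t)$ with $t<1$ is a path in $X$ (e.p.e.)\ from $p$ to $q$. Its members lie in $\overline{X}$. If $X$ is closed, then $\cls$ is the usual homotopy class of $\gamma$ in $X$.

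Two paths \emph{agree up to parameterization}, written $\rho \equiv \rho'$, if $\rho = \sigma\circ\phi$ and $\rho' = \sigma\circ\phi'$ for some path $\sigma$ and nondecreasing surjections $\phi,\phi'$ of parameter intervals. Geodesics have constant speed, possibly zero. A path is \emph{straight} if it is a geodesic composed with a nondecreasing surjection.

\subsection{Efficient paths}

\begin{defn*}
A \emph{shortcut} of a path $\rho$ is obtained by replacing a subpath $\rho\res_{[a,b]}$, $a<b$, with a straight path homotopic to it in $M$ relative to the endpoints. A path $\lambda \in \cls$ is \emph{efficient} if $\lambda' \equiv \lambda$ for every shortcut $\lambda'$ of $\lambda$ which belongs to $\cls$.
\end{defn*}

For a plane domain this is the definition in \cite{HOT}, and part (1) of the next theorem is then \cite[Theorem 1]{HOT}. We prove the theorem in Section~\ref{sec:proof1}.

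\begin{thm}
\label{thm:main1}
Let $M$ be a complete connected Riemannian manifold of dimension at least two.
\begin{enumerate}
\item Suppose $M$ is a surface without conjugate points. Then for every set $X \subset M$ and every path $\gamma$ in $X$ (e.p.e.), the class $\cls$ contains an efficient path, and any two such paths agree up to parameterization.
\item For every other $M$, this conclusion fails for some connected open set $X \subset M$.
\end{enumerate}
\end{thm}

\subsection{Other notions of length}

The class $\cls$ may consist of paths with no nonconstant rectifiable subpath, as when $X$ is a von Koch arc. So length cannot identify the efficient path, even locally. Particular substitutes for length are used in \cite{HOT} and \cite{Kent}. We show that the choice of substitute does not matter.

\begin{defn*}
A \emph{gauge} is a function $F$, from the paths in $M$ joining $p$ to $q$ into $(-\infty,\infty]$, such that:
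\begin{itemize}
\item $F(\rho') = F(\rho)$ if $\rho' \equiv \rho$;
\item $F(\rho') \leq F(\rho)$ if $\rho'$ is a shortcut of $\rho$; and
\item $F$ is lower semicontinuous under uniform convergence.
\end{itemize}
\end{defn*}

Total oscillation is a gauge \cite[Section 3]{Kent}, so the next theorem identifies the efficient path in a plane continuum with Kent's path. The theorem and its corollary are proved in Section~\ref{sec:proof2}.

\begin{thm}
\label{thm:main2}
Let $M$, $X$ and $\gamma$ be as in Theorem~\ref{thm:main1}(1). For $\lambda \in \cls$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is efficient;
\item $F(\lambda) \leq F(\rho)$ for every gauge $F$ and every $\rho \in \cls$.
\end{enumerate}
If some member of $\cls$ is rectifiable, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\lambda$ has least length in $\cls$.
\end{enumerate}
\end{thm}

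For polygonal obstacles, simultaneous minimization of several kinds of length appears in the work of Hershberger and Snoeyink \cite{HS}. For arbitrary plane sets we obtain the following.

\begin{cor}
\label{cor:convex}
Let $X \subset \complex$, and let $\lambda$ be the efficient path in $\cls$. For every $n$ and every convex function $\Phi:\complex^n \to \real$, the path $\lambda$ minimizes
\[ F_\Phi(\rho) = \max_{s_1 \leq \dots \leq s_n} \Phi(\rho(s_1),\dots,\rho(s_n)) \]
over $\cls$. In particular it has least $r$-variation for every $r \geq 1$. If some member of $\cls$ is H\"older continuous, then $\lambda$ has a parameterization with the same H\"older exponent and constant.
\end{cor}

\subsection{Nearly efficient paths}

The \emph{Fr\'echet distance} $d_F(\rho,\rho')$ is the infimum of the uniform distances between $\rho\circ\phi$ and $\rho'\circ\phi'$, over nondecreasing surjections $\phi,\phi'$ of $[0,1]$. When geodesics in $M$ are unique, $[z,w]$ denotes the geodesic segment from $z$ to $w$.

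\begin{defn*}
For $\rho \in \cls$, let $\slack(\rho)$ be the supremum of the distances $\dist(\rho(s),[\rho(a),\rho(b)])$, over all $a \leq s \leq b$ such that a shortcut of $\rho$ on $[a,b]$ belongs to $\cls$. It is $0$ if there is no such shortcut.
\end{defn*}

Our last result makes uniqueness quantitative and shows that the dependence on the endpoints is Lipschitz. The constants do not depend on $X$ or on the class. We prove it in Section~\ref{sec:proof3}.

\begin{thm}
\label{thm:main3}
Let $M$ be a complete simply connected surface of nonpositive curvature, for example $\complex$, and let $X \subset M$.
\begin{enumerate}
\item If $\lambda$ is the efficient path in $\cls$, then $d_F(\rho,\lambda) \leq 4\slack(\rho)$ for every $\rho \in \cls$.
\item Let $H:[0,1]^2 \to M$ be continuous with $H((0,1)\times[0,1]) \subset X$, and suppose that $H(\{0\}\times[0,1])$ and $H(\{1\}\times[0,1])$ have diameter at most $\varepsilon$. Then the efficient paths $\lambda_0 \in \overline{[H_0]}$ and $\lambda_1 \in \overline{[H_1]}$ satisfy $d_F(\lambda_0,\lambda_1) \leq 5\varepsilon$.
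\end{enumerate}
\end{thm}

\section{Preliminaries on the completed universal cover}
\label{sec:prelim}

The proof in \cite{HOT} lifts paths and lines to the closed unit disk, using the boundary behavior of an analytic covering map. An arbitrary set has no such covering. We keep the strategy of lifting, but lift to a complete metric space built from homotopy classes.

Let $M$ be a surface without conjugate points, and let $P$ be its universal Riemannian cover. Lift $\gamma$ to $P$, and replace $X$ by its preimage. Projection identifies the paths in $P$ between the lifted endpoints with an open and closed set of paths in $M$ from $p$ to $q$. This identification respects $\cls$, shortcuts, length and $\equiv$. So for Theorems~\ref{thm:main1}(1) and~\ref{thm:main2} we may assume $M=P$, and we do so from now on, except in Section~\ref{sec:sharp}. We may also replace $X$ by its path component containing $\gamma((0,1))$.

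By Hadamard's theorem, each exponential map of $P$ is a diffeomorphism. Thus $P$ is homeomorphic to $\real^2$, and two points are joined by a unique geodesic, which is minimizing and depends continuously on them. Open sets which are star-shaped about a point, such as open balls, are simply connected. A complete geodesic will be called a \emph{line}. Distinct lines meet at most once, and cross if they meet. Hence each line bounds two convex open \emph{half-planes}.

\begin{lem}
\label{lem:convex}
Every compact subset of $P$ lies in a compact convex set. If $K$ is compact and convex and $o \notin K$, then some line through $o$ misses $K$.
\end{lem}

\begin{proof}
The union of the segments from a point $v$ to the points of a segment is either a segment or a solid triangle, the intersection of three closed half-planes. It is therefore convex. Consequently the union of the segments from $v$ to a compact convex set is compact and convex. By induction, finite sets have compact convex hulls. Every point is interior to such a hull, and the first assertion follows.

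The unit vectors at $o$ pointing to $K$ form a compact set $A$ disjoint from $-A$. Since the circle is connected, some unit vector lies in neither set.
\end{proof}

\begin{defn*}
A \emph{ruling} is a continuous function $f:U \to \real$ on a convex open set $U \subset P$, each of whose nonempty level sets is the intersection of $U$ with a line.
\end{defn*}

A ruling is constant or strictly monotone along each segment in $U$. If $K$ is compact and convex and $o \notin K$, then $K$ lies in a half-plane $U$ with $o \in \partial U$. The angle at $o$, measured from a ray of $\partial U$, is a ruling $f_o:U \to (0,\pi)$. Its level sets lie in the lines through $o$.

We use two theorems on plane sets.

\begin{thm}[Fischer and Zastrow {\cite[Theorem 2 and Lemma 13]{FZ}}]
\label{thm:FZ}
Let $\omega$ be a loop in a set $Y \subset \real^2$.
\begin{enumerate}
\item If $Y$ is compact and $\omega$ is null-homotopic in every open neighborhood of $Y$, then $\omega$ is null-homotopic in $Y$.
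\item If $\omega$ is null-homotopic in $Y$ and lies in a simply connected open set $U$, then $\omega$ is null-homotopic in $Y \cap U$.
\end{enumerate}
\end{thm}

Part (1) is the compact case of the injectivity of $\pi_1(Y)$ into the first shape group. Part (2) is stated in \cite{FZ} with $U$ replaced by the union of the loop and its bounded complementary domains, which is a subset of $U$.

Let $\widetilde{X}$ be the set of homotopy classes, relative to endpoints, of paths in $X$ starting at a fixed base point. Let $\pi:\widetilde{X} \to X$ be the endpoint map. This is the generalized universal cover of \cite{FZ2}. As in \cite{HOT}, a hat marks an object upstairs, and removing the hat means applying $\pi$. An object lies \emph{over} a set if its projection lies in that set.

A \emph{link} from $\h{x}$ to $\h{y}$ is a path $\omega$ in $X$ with $\h{x}\cdot[\omega] = \h{y}$. We use the Mazurkiewicz-type distance
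\[ d(\h{x},\h{y}) = \inf\{\diam\omega : \omega \text{ is a link from } \h{x} \text{ to } \h{y}\} \geq \dist(x,y). \]
This is a metric. Indeed, if $d(\h{x},\h{y})=0$, there are links $\omega_n$ which are loops in the open balls $B_n$ of radius $1/n$ about $x=y$. By Theorem~\ref{thm:FZ}(2), $\omega_n$ and $\omega_{n+1}$ are homotopic in $X \cap B_n$. Concatenating these homotopies contracts $\omega_1$, so $\h{x}=\h{y}$.

Let $\h{X}$ be the completion of $(\widetilde{X},d)$, and extend $\pi$ to a $1$-Lipschitz map $\pi:\h{X} \to P$.

Suppose that $Q \subset \real^2$ is bounded and convex, and that $h:\overline{Q} \to P$ is continuous with $h(Q) \subset X$. Once the lift of one value is chosen, there is a unique lift $\h{h}:Q \to \widetilde{X}$ such that $h\circ c$ is a link from $\h{h}(c(0))$ to $\h{h}(c(1))$ for every path $c$ in $Q$. It satisfies
\begin{equation}
\label{eq:standard}
d(\h{h}(u),\h{h}(v)) \leq \diam h([u,v]).
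\end{equation}
So it is uniformly continuous, and extends to $\h{h}:\overline{Q} \to \h{X}$, still satisfying \eqref{eq:standard}. We call $\h{h}$ a \emph{standard lift} of $h$. A \emph{standard path} is a standard lift of a path lying entirely in $X$, with $Q=[0,1]$.

\begin{lem}
\label{lem:approx}
\leavevmode
\begin{enumerate}
\item Let $\h{\alpha}$ be a path in $\h{X}$, and let $\h{x},\h{y} \in \widetilde{X}$ be at distance less than $\eta$ from $\h{\alpha}(0),\h{\alpha}(1)$ respectively. Then some standard path from $\h{x}$ to $\h{y}$ is uniformly within $5\eta$ of $\h{\alpha}$.
\item For all $\h{x},\h{y} \in \h{X}$, the distance $d(\h{x},\h{y})$ is the infimum of $\diam\alpha$ over all paths $\h{\alpha}$ in $\h{X}$ joining them.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), cut $\h{\alpha}$ into pieces of diameter less than $\eta$. Choose points of $\widetilde{X}$ within $\eta$ of the division points, beginning with $\h{x}$ and ending with $\h{y}$. Join consecutive points by lifting links of diameter less than $3\eta$.

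Letting $\eta \to 0$ in (1) gives $d(\h{\alpha}(0),\h{\alpha}(1)) \leq \diam\alpha$. Conversely, take a sequence in $\widetilde{X}$ converging geometrically fast to $\h{x}$, and concatenate lifts of small links between its terms. This joins $\h{x}$ to $\widetilde{X}$ by an arbitrarily small path. Do the same at $\h{y}$, and insert the lift of a nearly optimal link.
\end{proof}

The next result replaces the description of $\cls$ by lifts to the disk in \cite{HOT}.

\begin{thm}
\label{thm:lift}
Let $\h{\gamma}$ be a standard lift of $\gamma$, with $Q=(0,1)$, and let $\h{p},\h{q}$ be its endpoints. A path $\rho$ belongs to $\cls$ if and only if it is the projection of a path $\h{\rho}$ in $\h{X}$ from $\h{p}$ to $\h{q}$.
\end{thm}

\begin{proof}
Let $h$ be a homotopy showing that $\rho \in \cls$. Take its standard lift extending $\h{\gamma}$, with $Q=(0,1)\times[0,1)$. By \eqref{eq:standard}, this lift is constant on the two vertical sides of the square. Its top side is the required path $\h{\rho}$.

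Conversely, let $\h{\beta}$ be the map from the boundary of the square to $\h{X}$ which is $\h{\gamma}$ on the bottom, $\h{\rho}$ on the top, and constant on the vertical sides. Take a locally finite triangulation of the open square whose mesh tends to $0$ at the boundary. For each vertex $v$, choose a nearest boundary point $v^*$ and a point $\h{x}_v \in \widetilde{X}$ with $d(\h{x}_v,\h{\beta}(v^*)) < |v-v^*|$. Map each edge $vw$ to a link from $\h{x}_v$ to $\h{x}_w$ of diameter less than $d(\h{x}_v,\h{x}_w)+|v-w|$.

The boundary of each triangle $\Delta$ is now mapped to a loop $\omega$ which is null-homotopic in $X$. By Theorem~\ref{thm:FZ}(2), we can fill it in $X$ within a ball of radius $\diam\omega+\diam\Delta$ about one of its points. We obtain a continuous map of the open square into $X$. Since $\h{\beta}$ is continuous, triangles near a boundary point $\zeta$ are mapped near $\beta(\zeta)$. So the map extends continuously by $\beta$, and $\rho \in \cls$.
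\end{proof}

\begin{lem}
\label{lem:intersection}
Let $C_1,C_2 \subset P$ be open and convex. If $\h{x},\h{y} \in \h{X}$ are joined by a path over $C_1$ and by a path over $C_2$, then $d(\h{x},\h{y}) \leq \diam(C_1 \cap C_2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:approx}(1), we may assume that both paths are standard. Their projections form a null-homotopic loop in $X$. As $C_1 \cup C_2$ is star-shaped about $x$, this loop extends to a map $h$ of a closed disk $D$ into $X \cap (C_1 \cup C_2)$. The open sets $V_j = h^{-1}(C_j)$ cover $D$, and the two boundary points corresponding to $\h{x},\h{y}$ are joined in each $V_j$. Since $H_1(D)=0$, the Mayer--Vietoris map $H_0(V_1 \cap V_2) \to H_0(V_1)\oplus H_0(V_2)$ is injective. So these points are joined by a path in $V_1 \cap V_2$. Its image under $h$ is a link from $\h{x}$ to $\h{y}$ in $C_1 \cap C_2$.
\end{proof}

Finally, we recall a classical relative of the Knaster--Kuratowski--Mazurkiewicz lemma.

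\begin{lem}
\label{lem:triangle}
A continuous real function $g$ on a solid Euclidean triangle $\Delta$ is constant on some continuum which meets all three sides.
\end{lem}

\begin{proof}
Fix $n$. Cover $\Delta$ by finitely many components of the open sets $g^{-1}((\frac{k-1}{n},\frac{k+1}{n}))$, $k \in \mathbb{Z}$. No point lies in three of them. Suppose that each misses some side, and assign to it the vertex opposite that side. Averaging the assigned vertices with a subordinate partition of unity gives a map $\Delta \to \partial\Delta$ taking each side into itself. This is impossible, since its restriction to $\partial\Delta$ has degree one. Hence $g$ varies by at most $2/n$ on some continuum meeting all three sides. Take a Hausdorff limit of a subsequence of these continua.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
\label{sec:proof1}

We show that any two points of $\h{X}$ are joined by a unique path which cannot be straightened in $\h{X}$. Section~\ref{sec:segments} develops the main tool. Uniqueness is proved in Section~\ref{sec:unique}, and existence in Sections~\ref{sec:counts} and~\ref{sec:exist}. We then project to $P$.

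\subsection{Lifts of segments}
\label{sec:segments}

A \emph{lifted segment} is a path in $\h{X}$ whose projection is a geodesic, possibly constant. By Lemma~\ref{lem:approx}(2), $\pi$ is an isometry on each lifted segment. The same lemma shows that a path in $\h{X}$ is constant on any interval on which its projection is constant. Thus a path with straight projection is a reparameterized lifted segment.

The next lemma is related to the technique of collapsing parallel segments in a plane continuum, due to Cannon and Conner and used in \cite[Section 2]{Kent}.

\begin{lem}
\label{lem:tripod}
Let $f:U \to \real$ be a ruling, let $\h{\alpha},\h{\beta}$ be standard paths over $U$ with the same endpoints, and let $s \in [0,1]$. Then there are $a \leq s \leq b$ and $t$ in $[0,1]$ such that $\h{\alpha}(a)$, $\h{\alpha}(b)$ and $\h{\beta}(t)$ lie on one lifted segment over a level set of $f$.
\end{lem}

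\begin{proof}
By Theorem~\ref{thm:FZ}(2), there is a map $h$ of a triangle $\Delta$ into $X \cap U$ whose sides are $\alpha\res_{[0,s]}$, $\alpha\res_{[s,1]}$ and $\beta$. It has a standard lift $\h{h}$ extending $\h{\alpha}$ and $\h{\beta}$. By Lemma~\ref{lem:triangle}, $f\circ h$ is constant on a continuum $E$ meeting all three sides. Then $J=h(E)$ is a segment or a point, contained in the compact set $Y=h(\Delta) \subset X$.

Choose $u \in E$ mapping to an endpoint of $J$, and let $v \in E$. We claim that the segment $\sigma \subset J$ from $h(u)$ to $h(v)$ is a link from $\h{h}(u)$ to $\h{h}(v)$. Let $N$ be an open neighborhood of $Y$, and choose a simply connected open set $W$ with $J \subset W \subset N$. Since $E$ is connected, there is a path $c$ from $u$ to $v$ in the open subset $h^{-1}(W)$ of $\Delta$. Now $h\res_{[u,v]}$ is homotopic to $h\circ c$ in $Y$, and $h\circ c$ is homotopic to $\sigma$ in $W$. As $N$ was arbitrary, Theorem~\ref{thm:FZ}(1) shows that $h\res_{[u,v]}$ and $\sigma$ are homotopic in $Y$. This proves the claim. Hence $\h{h}(E)$ lies on the standard lift of $J$ starting at $\h{h}(u)$.
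\end{proof}

\begin{lem}
\label{lem:limit}
If the endpoints of lifted segments $\h{\sigma}_n$ converge in $\h{X}$, then the $\h{\sigma}_n$ converge uniformly to a lifted segment. In particular, two points are joined by at most one lifted segment.
\end{lem}

\begin{proof}
The projections $\sigma_n$ converge uniformly to a geodesic $\sigma$, and the $\h{\sigma}_n$ have a common Lipschitz constant. So it is enough to show that $\h{\sigma}_n(s)$ is Cauchy for each $s$. This is clear if $\sigma$ is constant. Otherwise take $f=f_o$ with $o$ off the line containing $\sigma$, so that $f\circ\sigma$ is strictly monotone.

For large $m,n$, Lemma~\ref{lem:approx}(1) gives standard paths $\h{\alpha},\h{\beta}$ with common endpoints whose uniform distances from $\h{\sigma}_m,\h{\sigma}_n$, respectively, tend to $0$ as $m,n \to \infty$. Let $a \leq s \leq b$ and $t$ be given by Lemma~\ref{lem:tripod}. Then $f(\alpha(a))=f(\alpha(b))=f(\beta(t))$, while $f\circ\alpha$ and $f\circ\beta$ tend uniformly to $f\circ\sigma$. It follows that $a$, $b$ and $t$ tend to $s$. Therefore
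\[ d(\h{\alpha}(a),\h{\beta}(t)) = \dist(\alpha(a),\beta(t)) \to 0, \]
and so $d(\h{\sigma}_m(s),\h{\sigma}_n(s)) \to 0$. For the last assertion, let the sequence alternate between two lifted segments with the same endpoints.
\end{proof}

\begin{cor}
\label{cor:tripod}
Lemma~\ref{lem:tripod} holds for all paths $\h{\alpha},\h{\beta}$ in $\h{X}$ over $U$ with the same endpoints.
\end{cor}

\begin{proof}
Approximate the two paths by standard paths with common endpoints, and apply Lemma~\ref{lem:tripod}. Shorten each resulting lifted segment so that its endpoints are among its three marked points. Along a subsequence the parameters $a,b,t$ and the endpoints converge, and Lemma~\ref{lem:limit} applies. The limit lies over $U$ because $U$ is convex, and $f$ is constant on its projection by continuity.
\end{proof}

\subsection{Uniqueness of taut paths}
\label{sec:unique}

\begin{defn*}
A path $\h{\alpha}$ in $\h{X}$ is \emph{taut} if $\alpha\res_{[a,b]}$ is straight whenever $a<b$ and $\h{\alpha}(a),\h{\alpha}(b)$ are joined by a lifted segment.
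\end{defn*}

In that situation $\h{\alpha}\res_{[a,b]}$ parameterizes the lifted segment in question, by Lemma~\ref{lem:limit}. Lifted segments are themselves taut.

\begin{prop}
\label{prop:chord}
Let $\h{z}$ be a point of a taut path $\h{\alpha}$, and let $\h{\beta}$ be any path in $\h{X}$ with the same endpoints as $\h{\alpha}$.
\begin{enumerate}
\item If $\alpha$ and $\beta$ lie in the domain of a ruling $f$, then $\h{z}$ is joined to a point of $\h{\beta}$ by a lifted segment over a level set of $f$.
\item The point $\h{z}$ lies on a lifted segment with both endpoints on $\h{\beta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\h{z}=\h{\alpha}(s)$. The lifted segment given by Corollary~\ref{cor:tripod} contains $\h{\alpha}([a,b])$, by tautness. So it contains $\h{z}$, which proves (1).

For (2), we may assume that $\h{z}$ is not on $\h{\beta}$. Let $T$ be the set of $t$ such that a lifted segment joins $\h{z}$ to $\h{\beta}(t)$. It is compact by Lemma~\ref{lem:limit}. For $t \in T$ we have $\beta(t) \neq z$, since $\pi$ is injective on lifted segments. Thus the unit vectors at $z$ pointing to $\beta(T)$ form a compact set $A$.

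Let $K$ be a compact convex set containing $\alpha$ and $\beta$. Given a line $L$ through $z$, apply (1) to $f_o$ with $o \in L \smallsetminus K$. We find that one of the two directions of $L$ belongs to $A$. So the closed sets $A$ and $-A$ cover the circle, and must intersect. Hence two lifted segments leave $\h{z}$ in opposite directions and end on $\h{\beta}$. Their union is the required lifted segment.
\end{proof}

\begin{cor}
\label{cor:unique}
Two taut paths with the same endpoints agree up to parameterization.
\end{cor}

\begin{proof}
Each point of one path lies on a lifted segment with endpoints on the other, and hence lies on the other. So the paths have the same image. If a taut path takes the same value at $a$ and at $b$, it is constant on $[a,b]$. Therefore both paths are constant, or both are monotone parameterizations of one arc, starting from the same end.
\end{proof}

\subsection{Counting oscillations}
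\label{sec:counts}

We use an integer-valued variant of the oscillation of \cite{CCZ}. Fix a compact convex set $K \subset P$, a half-plane $U \supset K$, and distinct points $o_1,o_2 \in \partial U$. Write $f_1,f_2$ for the corresponding rulings on $U$. The map $(f_1,f_2)$ is injective on $U$, since the only line through $o_1$ and $o_2$ is $\partial U$. Let $\mathcal{O}$ be a countable dense subset of $P \smallsetminus K$ containing $o_1$ and $o_2$.

Let $\rho$ be a path in $K$, let $o \in \mathcal{O}$, and let $u<v$ be rational. Label a parameter $s$ by $-$ if $f_o(\rho(s))<u$, and by $+$ if $f_o(\rho(s))>v$. Reading the labels in order and deleting consecutive repetitions gives an alternating word, which is finite by uniform continuity. Its length is a \emph{count} of $\rho$. Enumerate the counts, one for each triple $(o,u,v)$, as $N_1,N_2,\dots$.

\begin{lem}
\label{lem:counts}
For paths in $K$ the following hold.
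\begin{enumerate}
\item Each $N_i$ is invariant under $\equiv$, lower semicontinuous, and not increased by shortcuts.
\item A shortcut which replaces a subpath that is not straight strictly decreases some $N_i$.
\item If each $N_i$ is bounded on a family of paths, then the paths can be composed with increasing homeomorphisms of $[0,1]$ so as to become equicontinuous.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), invariance is clear, and semicontinuity holds because labels are given by strict inequalities. Since $f_o$ is monotone on segments, a shortcut on $[a,b]$ has the same effect on the word as erasing the labels in $(a,b)$. This cannot lengthen the word.

For (2), suppose $\rho\res_{[a,b]}$ is not straight. Then $\rho(s_2) \notin [\rho(s_1),\rho(s_3)]$ for some $s_1<s_2<s_3$ in $[a,b]$. By Lemma~\ref{lem:convex}, some line through $\rho(s_2)$ misses this segment. After a small rotation about $\rho(s_2)$, the line also contains a point $o \in \mathcal{O}$. Then $g=f_o\circ\rho$ is not monotone on $[a,b]$. By symmetry assume $g(a) \leq g(b)$. Choose $s<t$ in $[a,b]$ and rationals $u,v$ with $g(t)<u<v<g(s)$ and $g(a),g(b) \notin [u,v]$. After the shortcut, the word on $[a,b]$ is $-$, $+$ or $-+$. Before it, the word had the same first and last letters and contained $+-$, so it was longer. As $a$ and $b$ are labeled, the count of the whole path is the sum of the counts on $[0,a]$, $[a,b]$ and $[b,1]$, minus $2$. So it strictly decreases.

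For (3), let $\varepsilon>0$. Choose a rational $\eta>0$ such that, at any two points of $K$ at distance at least $\varepsilon$, one of $f_1,f_2$ differs by more than $3\eta$. A subpath of diameter at least $\varepsilon$ then carries both labels for one of finitely many triples $(o_j,l\eta,(l+1)\eta)$, $l \in \mathbb{Z}$. Hence the number of nonoverlapping such subpaths is bounded over the family. So there are integers $m_k$ such that each path $\rho$ of the family can be cut into at most $m_k$ pieces of diameter at most $2^{-k}$.

Let $\phi_k$ be an increasing homeomorphism of $[0,1]$ taking the parameter intervals of these pieces to intervals of equal length. Put $\phi=\sum_{k \geq 1}2^{-k}\phi_k$. If $0<\phi(t)-\phi(s)<2^{-k}/m_k$, then $\phi_k(t)-\phi_k(s)<1/m_k$. In that case $[s,t]$ lies in two adjacent pieces, and $\dist(\rho(s),\rho(t)) \leq 2^{1-k}$. Thus the paths $\rho\circ\phi^{-1}$ are equicontinuous.
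\end{proof}

\subsection{Convergence to a taut path}
\label{sec:exist}

A \emph{lifted shortcut} of a path in $\h{X}$ replaces a subpath by a lifted segment with the same endpoints. The space $\h{X}$ need not be locally compact, so the main task is to confine repeated lifted shortcuts to a compact set.

\begin{lem}
\label{lem:compact}
Every path $\h{\alpha}$ over $K$ lies in a compact set $\h{Z} \subset \pi^{-1}(K)$ such that lifted shortcuts of paths in $\h{Z}$ remain in $\h{Z}$.
\end{lem}

\begin{proof}
For $z \in K$, $\eta>0$ and $j=1,2$, consider the convex open sector
\[ C_j(z,\eta) = \{w \in U: |f_j(w)-f_j(z)|<\eta\}. \]
The set $C_1(z,\eta) \cap C_2(z,\eta)$ is connected and contains $z$. By injectivity of $(f_1,f_2)$, it misses any given small circle about $z$ once $\eta$ is small. So its diameter tends to $0$ with $\eta$.

Let $\h{Z}$ consist of the points $\h{z}$ over $K$ which, for every $j$ and $\eta$, can be joined to a point of $\h{\alpha}$ by a path over $C_j(z,\eta)$. It contains $\h{\alpha}$.

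Suppose $\h{z}$ lies on a lifted segment joining the ends of a path $\h{\beta}$ in $\h{Z}$. Then $z \in K$ by convexity. By Proposition~\ref{prop:chord}(1), $\h{z}$ is joined over a level set of $f_j$ to a point $\h{w}$ of $\h{\beta}$. Since $C_j(z,\eta)=C_j(w,\eta)$ contains this level set, we get $\h{z} \in \h{Z}$. This proves the assertion about lifted shortcuts.

For compactness, take a sequence $\h{z}_n$ in $\h{Z}$, and join $\h{z}_n$ to a point $\h{\alpha}(t_{j,n})$ over $C_j(z_n,1/n)$. Pass to a subsequence along which $z_n \to z \in K$ and $t_{j,n} \to t_j$ for $j=1,2$. Then $f_j(\alpha(t_j))=f_j(z)$. Given $\eta$, it follows that for large $n$ the point $\h{z}_n$ is joined to $\h{\alpha}(t_j)$ over $C_j(z,\eta)$, for both $j$. By Lemma~\ref{lem:intersection},
\[ d(\h{z}_m,\h{z}_n) \leq \diam\bigl(C_1(z,\eta) \cap C_2(z,\eta)\bigr) \]
for large $m,n$. So the subsequence is Cauchy, and has a limit $\h{z}$ over $z$. By Lemma~\ref{lem:approx}(2), $\h{z}$ is joined to $\h{z}_n$ over $C_j(z,\eta)$ for large $n$. Hence $\h{z} \in \h{Z}$.
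\end{proof}

\begin{prop}
\label{prop:exist}
Let $\Gamma$ be a nonempty set of paths in $\h{X}$ which is closed under uniform limits, lifted shortcuts, and composition with increasing homeomorphisms of $[0,1]$. Then $\Gamma$ contains a taut path.
\end{prop}

\begin{proof}
Choose $\h{\alpha} \in \Gamma$ and a compact convex set $K$ containing $\alpha$. Let $N_i$ and $\h{Z}$ be as above. Let $\Gamma_0$ consist of the paths $\h{\beta} \in \Gamma$ which lie in $\h{Z}$ and satisfy $N_i(\beta) \leq N_i(\alpha)$ for all $i$. By Lemmas~\ref{lem:counts}(1) and~\ref{lem:compact}, it has the same three closure properties as $\Gamma$. The function
\[ \Lambda(\h{\beta}) = \sum_{i \geq 1} 2^{-i}\,\frac{N_i(\beta)}{1+N_i(\alpha)} \]
is finite and lower semicontinuous on $\Gamma_0$.

Take a minimizing sequence for $\Lambda$ in $\Gamma_0$. By Lemma~\ref{lem:counts}(3), we may assume that its projections are equicontinuous. By Lemma~\ref{lem:approx}(2), the sequence itself is then equicontinuous. Since $\h{Z}$ is compact, a subsequence converges uniformly to a minimizer. If the minimizer were not taut, a lifted shortcut would decrease $\Lambda$, by Lemma~\ref{lem:counts}(1) and (2).
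\end{proof}

\subsection{The efficient path}
\label{sec:efficient}

Let $\h{p},\h{q}$ be as in Theorem~\ref{thm:lift}. Applying Proposition~\ref{prop:exist} to all paths from $\h{p}$ to $\h{q}$ gives a taut path $\h{\lambda}$ joining them. Its projection $\lambda$ belongs to $\cls$.

\begin{lem}
\label{lem:minimal}
For every gauge $F$ and every $\rho \in \cls$, we have $F(\lambda) \leq F(\rho)$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of paths $\h{\beta}$ from $\h{p}$ to $\h{q}$ with $F(\beta) \leq F(\rho)$. It is nonempty by Theorem~\ref{thm:lift}. Since $F$ is a gauge, Proposition~\ref{prop:exist} applies, and $\Gamma$ contains a taut path $\h{\beta}$. By Corollary~\ref{cor:unique}, $\beta \equiv \lambda$.
\end{proof}

\begin{lem}
\label{lem:efficient}
A path $\rho \in \cls$ which minimizes every gauge on $\cls$ is efficient.
\end{lem}

\begin{proof}
Choose a compact convex set $K$ containing $\rho$. Each count for $K$ becomes a gauge if we give it the value $\infty$ on paths which leave $K$. By Lemma~\ref{lem:counts}(2), a shortcut $\rho' \in \cls$ of $\rho$ can therefore only replace a subpath which is already straight. Geodesics in $P$ are unique, so $\rho' \equiv \rho$.
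\end{proof}

These two lemmas show that $\lambda$ is efficient. Now let $\rho \in \cls$ be any efficient path, and let $\h{\rho}$ be a lift from $\h{p}$ to $\h{q}$. If $\h{\rho}$ were not taut, it would have a lifted shortcut $\h{\rho}'$ replacing a subpath whose projection is not straight. Then $\rho' \in \cls$ by Theorem~\ref{thm:lift}, and $\rho' \not\equiv \rho$ by Lemma~\ref{lem:counts}. This contradicts efficiency. So $\h{\rho}$ is taut, and $\rho \equiv \lambda$ by Corollary~\ref{cor:unique}. This proves Theorem~\ref{thm:main1}(1).

\subsection{Other manifolds}
\label{sec:sharp}

Suppose first that $M$ has conjugate points. In the universal cover, a geodesic continued past a conjugate point is not minimizing, and its endpoints are also joined by a minimizing geodesic. So $M$ contains two geodesics $\gamma,\gamma'$ of different lengths which are homotopic relative to their endpoints. Take $X=M$. Both geodesics belong to $\cls$ and are shortcuts, on $[0,1]$, of every member of $\cls$. No path agrees with both up to parameterization, so there is no efficient path.

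Suppose next that $\dim M \geq 3$. Fix $o \in M$. Choose $r>0$ so small that the ball of radius $3r$ about $o$ is a normal ball in which $\dist(o,\cdot)^2$ is strictly convex along nonconstant geodesics. Let $S$ be the sphere of radius $r$ about $o$, and let $X$ be the shell given in polar coordinates by $S\times(r,2r)$.

Fix a path $c_0$ in $S$ with distinct endpoints, and let $c_1$ be any injective path in $S$ with the same endpoints. As $S$ is simply connected, they are joined by a homotopy $c_t$ with fixed endpoints. Put
\[ h(s,t) = \bigl(c_t(s),\ r+r(1-t)s(1-s)\bigr). \]
This shows that $c_1 \in \cls$, where $\gamma=h_0$ depends only on $c_0$. By strict convexity, no geodesic in $\overline{X}$ joins two distinct points of $S$. So $c_1$ has no shortcut in $\cls$, and is efficient. There are uncountably many such paths with different images. The proof of Theorem~\ref{thm:main1} is complete. \qed

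\section{Proof of Theorem~\ref{thm:main2}}
\label{sec:proof2}

Every efficient path agrees up to parameterization with the projection of the taut path. Thus (1) $\Rightarrow$ (2) is Lemma~\ref{lem:minimal}, and (2) $\Rightarrow$ (1) is Lemma~\ref{lem:efficient}. Length is a gauge, because geodesics in $P$ are minimizing, so (2) $\Rightarrow$ (3). Finally, suppose $\lambda$ has least length in $\cls$, and this length is finite. Replacing a subpath that is not straight by a segment strictly decreases length. So every shortcut of $\lambda$ in $\cls$ replaces a straight subpath, and (3) $\Rightarrow$ (1). \qed

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
The function $F_\Phi$ is continuous and invariant under $\equiv$. Let $\rho'$ be a shortcut of $\rho$ on $[a,b]$, and take $n$ points in order on $\rho'$. Those with parameters in $[a,b]$ have the form $(1-\tau_i)\rho(a)+\tau_i\rho(b)$, where $0 \leq \tau_j \leq \dots \leq \tau_k \leq 1$. With the other points fixed, $\Phi$ is a convex function on this simplex of values $(\tau_i)$, so it is largest at a vertex. At a vertex every $\tau_i$ is $0$ or $1$, and the $n$ points then lie in order on $\rho$. Hence $F_\Phi(\rho') \leq F_\Phi(\rho)$. So $F_\Phi$ is a gauge, and Theorem~\ref{thm:main2} applies.

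The $r$-variation $V_r(\rho)=\sup\sum_i|\rho(s_{i+1})-\rho(s_i)|^r$ is a supremum of functions $F_\Phi$, so $\lambda$ minimizes it. If $\rho \in \cls$ is H\"older with exponent $1/r$ and constant $A$, then $V_r(\lambda) \leq V_r(\rho) \leq A^r$. We finish with the usual parameterization by variation \cite[Chapter 5]{FV}. For nonconstant $\lambda$, the function $\phi(s)=V_r(\lambda\res_{[0,s]})/V_r(\lambda)$ is a continuous nondecreasing surjection of $[0,1]$, and $|\lambda(t)-\lambda(s)|^r \leq A^r|\phi(t)-\phi(s)|$. So $\lambda=\sigma\circ\phi$, where $\sigma$ is H\"older with exponent $1/r$ and constant $A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main3}}
\label{sec:proof3}

Now $P$ has nonpositive curvature. We use the following standard facts; see \cite[Chapter II.2]{BH}. Closed balls $B(z,r)$, and closed metric neighborhoods of segments, are convex. The nearest point projection of $P$ onto a line, identified isometrically with $\real$, is a $1$-Lipschitz ruling whose level sets are the perpendicular lines. If $c$ is the point of a closed convex set $C$ nearest to $w \notin C$, then every segment from $c$ into $C$ makes an angle of at least $\pi/2$ with $[c,w]$.

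For a path $\h{\rho}$ in $\h{X}$, let $\slack(\h{\rho})$ be the supremum of $\dist(\rho(s),[\rho(a),\rho(b)])$ over all $a \leq s \leq b$ such that a lifted segment joins $\h{\rho}(a)$ to $\h{\rho}(b)$. Taut paths have slack $0$.

\begin{lem}
\label{lem:slack}
Let $\h{\rho}$ be a path in $\h{X}$, let $\delta=\slack(\h{\rho})$, and let $\h{\lambda}$ be a taut path with the same endpoints.
\begin{enumerate}
\item If $s \leq t$ and $\h{\rho}(s),\h{\rho}(t)$ are joined by a path over a closed convex set $C$, then every point of $\rho([s,t])$ is within $\delta$ of $C$.
\item Every point of $\h{\lambda}$ is joined to a point of $\h{\rho}$ by a lifted segment of length at most $\delta$.
\item $d_F(\rho,\lambda) \leq 4\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $w=\rho(r) \notin C$ with $r \in [s,t]$, and let $c$ be the nearest point of $C$. Let $f$ be the projection onto the line through $c$ and $w$, normalized by $f(c)=0$ and $f(w)=\dist(w,C)$. Then $f \leq 0$ on $C$. By Corollary~\ref{cor:tripod}, there are $a \leq r \leq b$ such that $\h{\rho}(a),\h{\rho}(b)$ are joined by a lifted segment over a level set of $f$ which meets $C$. Since $f$ is $1$-Lipschitz, $f(w) \leq \dist(w,[\rho(a),\rho(b)]) \leq \delta$.

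For (2), let $\h{z}$ be a point of $\h{\lambda}$ not on $\h{\rho}$. By Proposition~\ref{prop:chord}(2), it lies on a lifted segment $\h{\sigma}$ from $\h{\rho}(a)$ to $\h{\rho}(b)$, for some $a<b$. Apply Proposition~\ref{prop:chord}(1) to $\h{\sigma}$, to $\h{\rho}\res_{[a,b]}$, and to the projection onto the line containing $\sigma$. We obtain a lifted segment from $\h{z}$ to a point $\h{\rho}(t)$, $t \in [a,b]$, such that $z$ is the point of $\sigma$ nearest to $\rho(t)$. Its length is at most $\delta$.

For (3), fix $\eta>0$. Choose $0=u_0<\dots<u_n=1$ with $\diam\lambda([u_i,u_{i+1}]) \leq \eta$, and put $\h{z}_i=\h{\lambda}(u_i)$. Using (2), join $\h{z}_i$ to a point $\h{\rho}(t_i)$ by a lifted segment of length at most $\delta$, with $t_0=0$ and $t_n=1$. The $t_i$ need not increase. For $i<n$, let $I_i$ be the closed interval with endpoints $t_i$ and $t_{i+1}$.

The points $\h{\rho}(t_i)$ and $\h{\rho}(t_{i+1})$ are joined, by way of $\h{z}_i$ and $\h{z}_{i+1}$, over $B(z_i,\delta+\eta)$. By (1), $\rho(I_i) \subset B(z_i,2\delta+\eta)$. So for $t \in I_i$ there is a path from $\h{z}_i$ to $\h{\rho}(t)$ over this last ball, and hence over $B(\rho(t),4\delta+2\eta)$. Concatenating two such paths and applying (1) to $\h{\lambda}$, whose slack is $0$, we get
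\begin{equation}
\label{eq:between}
\dist(z_i,\rho(t)) \leq 4\delta+2\eta \quad \text{whenever } t \in I_j \cap I_k \text{ and } j \leq i \leq k.
\end{equation}
Put $T_i=\max_{j \leq i}t_j$. Then $I_0 \cup \dots \cup I_i=[0,T_{i+1}]$, and $I_i \cup \dots \cup I_{n-1}$ contains $[T_i,1]$. So \eqref{eq:between} applies to every $t \in [T_i,T_{i+1}]$. Let $\phi$ be the piecewise linear nondecreasing surjection with $\phi(u_i)=T_i$. Then $\rho\circ\phi$ is uniformly within $4\delta+3\eta$ of $\lambda$. Now let $\eta \to 0$.
\end{proof}

For Theorem~\ref{thm:main3}(1), lift $\rho$ to a path $\h{\rho}$ from $\h{p}$ to $\h{q}$. Its lifted shortcuts project into $\cls$ by Theorem~\ref{thm:lift}, so $\slack(\h{\rho}) \leq \slack(\rho)$. Lemma~\ref{lem:slack}(3) gives the estimate.

For Theorem~\ref{thm:main3}(2), take a standard lift $\h{H}$ of $H$. By Section~\ref{sec:efficient}, each $\lambda_i$ lifts to a taut path $\h{\lambda}_i$ with the same endpoints as $\h{H}_i$. Let $\h{\rho}$ run down the left side of $\h{H}$, then along $\h{\lambda}_0$, and then up the right side. It has the same endpoints as $\h{\lambda}_1$, and $d_F(\rho,\lambda_0) \leq \varepsilon$.

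Suppose a lifted segment joins $\h{\rho}(a)$ to $\h{\rho}(b)$, and let $C$ be the closed $\varepsilon$-neighborhood of $[\rho(a),\rho(b)]$. The portions of $\rho\res_{[a,b]}$ on the two sides lie in $C$, since each has diameter at most $\varepsilon$ and contains $\rho(a)$ or $\rho(b)$. The remaining portion, if there is one, comes from a subpath of $\h{\lambda}_0$. The ends of this subpath are joined over $C$, along the side portions and the lifted segment. So it lies over $C$, by Lemma~\ref{lem:slack}(1) applied to $\h{\lambda}_0$. Thus $\slack(\h{\rho}) \leq \varepsilon$, and Lemma~\ref{lem:slack}(3) gives
\[ d_F(\lambda_0,\lambda_1) \leq d_F(\lambda_0,\rho)+d_F(\rho,\lambda_1) \leq 5\varepsilon. \]
This proves Theorem~\ref{thm:main3}. \qed

\end{document}
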